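\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\HH{\mathcal H}
\newcommand\FF{\mathcal F}
\newcommand\GG{\mathcal G}
\newcommand\CC{\mathcal C}
\newcommand\kd{\operatorname{def}}
\newcommand\kf{\operatorname{def}_{\mathcal F}}
\newcommand\NN{\overline N}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}{Claim}

\begin{document}

\title{Exact Ramsey-type theorems on deficiency,\\ and their failure for higher connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Sumner--Las Vergnas theorem says that a maximum matching of a connected claw-free graph misses at most one vertex. Sun and Hou found the finite families $\HH$ for which connected $\HH$-free graphs have bounded deficiency, and asked which families force the deficiency below a given $d$. We answer this for every $d$: the minimal obstructions are the even subdivisions, along non-pendant bridges, of finitely many graphs of order $O(d)$. We then replace matchings by packings with an arbitrary finite family of connected graphs. We characterize the finite families $\HH$ that bound the number of uncovered vertices, and show that the exact bound is computable. Finally, we prove that no such theory exists for $k$-connected graphs when $k\ge2$. It is undecidable whether the deficiency is bounded on $k$-connected $\HH$-free graphs, and whether all such graphs of even order have a perfect matching.
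\end{abstract}

\section{Introduction}

Graphs are finite and simple, except for one auxiliary multigraph in Section 5. We write $P_n$, $K_n$ and $K_{1,n}$ for paths, complete graphs and stars, and follow \cite{d} for other notation. A \emph{non-cut vertex} of a connected graph is a vertex that is not a cut vertex. A bridge is \emph{pendant} if one of its ends is a leaf. Throughout, $\HH$ is a family of connected graphs, and $G$ is \emph{$\HH$-free} if no induced subgraph of $G$ is isomorphic to a member of $\HH$. We write $\HH\le\HH'$ if no member of $\HH'$ is $\HH$-free.

The connected form of Ramsey's theorem states that connected $\HH$-free graphs have bounded order exactly when $\HH\le\{K_{1,n},P_n,K_n\}$ for some $n$. One can ask for such a theorem for any parameter. Our parameter is the \emph{deficiency} $\kd(G)$, the number of vertices missed by a maximum matching.

\begin{prob}\label{prob}
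Let $k\ge1$ and $d\ge2$. For which $\HH$ is the deficiency bounded on $k$-connected $\HH$-free graphs? For which $\HH$ is it less than $d$ on all of these graphs, or on all sufficiently large ones?
\end{prob}

The following is known.
\begin{description}
\item[(1)] Connected $K_{1,3}$-free graphs have deficiency at most one \cite{j,l,s}. For $k\ge2$, every $k$-connected $K_{1,k+1}$-free graph of even order has a perfect matching \cite{s2}.
\item[(2)] For perfect matchings in large connected graphs, single forbidden graphs, pairs and triples were treated in \cite{ps}, \cite{fklops} and \cite{ops}. Ota and Sueiro \cite{os} then treated all families. Ota, Ozeki and Sueiro \cite{oos} studied near-perfect matchings.
\item[(3)] For perfect matchings with $k\ge2$, single graphs were treated in \cite{ps} and pairs in \cite{ffpss}.
\item[(4)] Sun and Hou \cite{sh} settled the boundedness question for $k=1$ and finite $\HH$. They also settled the question for fixed $d$ when $k=1$ and $|\HH|=2$. In \cite{sh2} they found sharp bounds for several families consisting of a star and certain trees.
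\end{description}
The closing section of \cite{sh} asks for the answer for a fixed $d$, and remarks that exact values of the deficiency seem hard to determine. In this paper we solve this problem, extend the solution to all packings, and show that Problem~\ref{prob} has no effective solution for any $k\ge2$.

Call a connected graph \emph{$d$-critical} if its deficiency is at least $d$ and every proper connected induced subgraph has deficiency less than $d$. These are the deficiency-critical graphs of \cite{sh2}. Let $\CC_d$ be the family of all $d$-critical graphs.

\begin{thm}\label{basis}
Let $d\ge2$. The family $\CC_d$ consists exactly of the graphs obtained from its members of order less than $210d$ by subdividing non-pendant bridges, each an even number of times. For an arbitrary family $\HH$, all connected $\HH$-free graphs have deficiency less than $d$ if and only if $\HH\le\CC_d$.
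\end{thm}

The second sentence is immediate from the definition. The first describes $\CC_d$ by a finite list. We show in Section 6 that this list must contain graphs of order linear in $d$, and must have $2^{\Omega(d^2)}$ members.

Now let $\FF$ be a finite family of connected graphs, each with at least $2$ and at most $r$ vertices. An \emph{$\FF$-packing} of $G$ is a set of disjoint vertex sets, called \emph{tiles}, each of which induces a member of $\FF$. Let $\kf(G)$ be the least number of vertices missed by an $\FF$-packing. Packings by subgraphs that need not be induced are included, since we may close $\FF$ under adding edges. The family $\FF=\{K_2\}$ gives the deficiency, and $\FF=\emptyset$ gives the order. For most $\FF$, computing $\kf$ is NP-hard \cite{hk}, so matching theory is not available.

Let $L$ be a connected graph and let $\emptyset\ne R\subseteq V(L)\times V(L)$. Let $V(R)$ be the set of vertices occurring in pairs of $R$. Take disjoint copies $L^1,\dots,L^n$ of $L$, and write $u^i$ for the copy of $u$ in $L^i$. We define two connected graphs.
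\begin{itemize}
\item $P_n[L,R]$: add the edges $u^iv^{i+1}$ for all $(u,v)\in R$ and $1\le i<n$.
\item $K_n[L,R]$: add the edges $u^iv^j$ for all $(u,v)\in R$ and $1\le i<j\le n$.
\end{itemize}

\begin{thm}\label{bounded}
Let $\FF$ and $\HH$ be finite. Then $\kf$ is unbounded on connected $\HH$-free graphs if and only if one of the following holds.
\begin{itemize}
\item[(i)] $K_{1,n}$ is $\HH$-free for every $n$.
\item[(ii)] For some $L,R$ with $\kf(L)>r|V(R)|$, the graph $P_n[L,R]$ is $\HH$-free for every $n$.
\item[(iii)] For some $L,R$ and every $n$, the graph $K_n[L,R]$ is $\HH$-free and $\kf(K_n[L,R])\ge n$.
\end{itemize}
In each case $\kf$ grows linearly with the order along the given sequence.
\end{thm}

\begin{thm}\label{algo}
There is an algorithm which, given finite $\FF$ and $\HH$, decides whether $\kf$ is bounded on connected $\HH$-free graphs. If it is, the algorithm computes the least $d\ge1$ such that $\kf(G)<d$ for all these graphs, and the least $d\ge 1$ such that $\kf(G)<d$ for all but finitely many of them.
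\end{thm}

Our last theorem shows that all this fails once the connectivity is raised, even for matchings.

\begin{thm}\label{undec}
Fix $k\ge2$. From a Turing machine one can compute a finite family $\HH$ of connected graphs with the following properties.
\begin{itemize}
\item[(a)] If the machine does not halt on the empty input, then every $k$-connected $\HH$-free graph has deficiency at most one.
\item[(b)] If it halts, then there are $k$-connected $\HH$-free graphs of even order with arbitrarily large deficiency.
\end{itemize}
\end{thm}

So for each $k\ge2$ and $d\ge2$, every question in Problem~\ref{prob} is undecidable for finite $\HH$. So is the question whether all, or all large, $k$-connected $\HH$-free graphs of even order have a perfect matching. Moreover, the families $\HH$ with a positive answer are not recursively enumerable. Hence no criterion of the customary form ``$\HH\le\HH_n$ for some $n$'', with a computable sequence of finite families $\HH_n$, can exist.

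As an illustration we write out $\CC_3$; compare \cite{oos} for graphs of large order. The \emph{bone} $B_i$ $(i\ge0)$ consists of a path with $i$ inner vertices, its \emph{spine}, with two leaves attached at each end.

\begin{cor}
$\CC_3$ consists of $K_{1,4}$, the bones $B_i$ with $i$ odd, and the graphs obtained from a bone $B_i$ with $i$ even by adding one vertex adjacent to exactly two or exactly three consecutive vertices of the spine.
\end{cor}

\begin{proof}
Let $G\in\CC_3$. By Lemma~\ref{reduced} below, $\kd(G)=3$, so $G$ has odd order. It is shown in \cite[Section 2]{sh2} that, in the distance partition of $G$ from any vertex, some vertex of the last but one level has two leaves in the last level. Take a vertex $a$ with two leaves and apply this from $a$. If $a$ is adjacent to all other vertices, then $G-a$ has no edge, since deleting the ends of that edge would not lower the deficiency. Then $G=K_{1,4}$.

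Otherwise a second vertex $b$ has two leaves, and a shortest $a$--$b$ path gives an induced $B_i$. Every induced subgraph of odd order containing this bone has deficiency at least $3$. So $G=B_i$ with $i$ odd, or $i$ is even and $G$ has just one further vertex $z$. The neighbors of $z$ lie among three consecutive vertices of the spine. Suppose that $z$ has only one neighbor, or only two nonadjacent ones. As $i$ is even, we may assume by symmetry that its neighbor $w$ nearest to $a$ is at even distance from $a$. Then $z$ and the successor of $w$ on the spine complete a proper induced $K_{1,4}$ or a proper induced bone of odd order, a contradiction.

Conversely, the listed graphs have deficiency at least $3$, and none contains another. Indeed, those other than $K_{1,4}$ are $K_{1,4}$-free and have $a,b$ as their only claw centers. A proper connected induced subgraph that keeps both claws is a bone of even order.
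\end{proof}

Section 2 contains the common tools. Theorem~\ref{basis} is proved in Section 3, Theorems~\ref{bounded} and~\ref{algo} in Section 4, and Theorem~\ref{undec} in Section 5. We close with some remarks.

\section{Preliminaries}

Sumner's proof in \cite{s} repeatedly deletes the ends of an edge while keeping the graph connected, and the same step is used in \cite{sh,sh2}. We instead fix one optimal packing and contract all of its tiles at once.

Fix an $\FF$-packing of a connected graph $G$ that misses exactly $\kf(G)$ vertices. Call the missed vertices \emph{holes}, and call the tiles and the holes \emph{parts}. The \emph{quotient} $Q$ is the graph whose vertices are the parts, two parts being adjacent if $G$ has an edge between them. For a set or subgraph $S$ of $Q$, let $G[S]$ be the subgraph of $G$ induced by the union of its parts. Since parts are connected, $G[S]$ is connected whenever $S$ is.

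\begin{lem}\label{inherit}
For every set $S$ of parts, $\kf(G[S])$ equals the number of holes in $S$.
\end{lem}

\begin{proof}
The tiles in $S$ form a packing of $G[S]$ that misses only these holes. A better packing of $G[S]$, together with the tiles outside $S$, would be a better packing of $G$.
\end{proof}

A vertex is \emph{plain} if it is a cut vertex of degree two.

\begin{lem}\label{blocks}
Suppose that a connected graph with at least two vertices has $q$ non-cut vertices. Then it has at most $3(q-2)$ cut vertices of degree at least three, and its plain vertices induce a disjoint union of at most $2q-3$ paths.
\end{lem}

\begin{proof}
Let $T$ be the tree whose nodes are the vertices and the blocks, each block being joined to its vertices. The leaves of $T$ are the non-cut vertices, so $\sum(d_T(t)-2)=q-2$, where the sum is over the nodes of degree at least three. A cut vertex of degree at least three is either such a node or lies in a block that is such a node. Each such node $t$ therefore accounts for at most $d_T(t)\le3(d_T(t)-2)$ of these vertices.

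Next, $T$ is a subdivision of a tree with at most $2q-3$ edges. Each plain vertex is an inner node of a subdivided edge, and the plain vertices on one subdivided edge form a path of the graph.
\end{proof}

Define \emph{$d$-critical for $\FF$} as before, with $\kf$ in place of $\kd$.

\begin{lem}\label{reduced}
If $\kf(G)\ge d\ge1$, then $Q$ has a connected induced subgraph $Q_0$ with exactly $d$ holes in which every non-cut vertex is a hole. The graph $G[Q_0]$ has tree-width less than $4rd$. If $G$ is $d$-critical for $\FF$, then $Q_0=Q$, and in particular $\kf(G)=d$.
\end{lem}

\begin{proof}
Take $Q_0$ minimal subject to being connected and having at least $d$ holes. No non-cut vertex can be deleted, which gives the first assertion. If $d=1$, then $Q_0$ is a single hole. Otherwise, by Lemma~\ref{blocks}, deleting at most $4d-6$ parts from $Q_0$ leaves a union of paths. So $G[Q_0]$ has tree-width at most $r(4d-6)+2r-1$. The last assertion follows from Lemma~\ref{inherit}.
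\end{proof}

The following two results are used only for Theorem~\ref{algo}.

\begin{thm}[Courcelle \cite{c}; see \cite{ce}]\label{mso}
Given $w$ and a monadic second-order sentence, with quantification over vertex sets and edge sets, one can decide whether some graph of tree-width at most $w$ satisfies it, and whether infinitely many do. If finitely many do, their largest order can be computed.
\end{thm}

A \emph{vector addition system with states} is a finite automaton whose transitions add fixed integer vectors to a tuple of counters, which must remain nonnegative.

\begin{thm}[Mayr \cite{m}, Kosaraju \cite{k}]\label{vass}
It is decidable whether a given configuration of a vector addition system with states is reachable from another.
\end{thm}

\section{Proof of Theorem~\ref{basis}}

Here $\FF=\{K_2\}$. A \emph{double subdivision} replaces an edge by a path of length three. It raises the matching number by exactly one, and so preserves the deficiency. Deleting a leaf together with its neighbor also preserves the deficiency.

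\begin{claim}\label{sub}
Let $G'$ be obtained from a connected graph $G$ by replacing a non-pendant bridge $uv$ by a path $uxyv$. Then $G\in\CC_d$ if and only if $G'\in\CC_d$.
\end{claim}

\begin{proof}
We have $\kd(G)=\kd(G')$. A proper connected induced subgraph of $G$ gives one of $G'$ with the same deficiency, after subdividing $uv$ if this edge is present.

Conversely, let $H'$ be a proper connected induced subgraph of $G'$ with $\kd(H')\ge2$. If $H'$ contains $u$ and $v$, undo the subdivision. Otherwise we may assume that $H'$ consists of a connected subgraph $H$ on the side of $u$, possibly with $x$ or with $x,y$ added. If $x$ alone is added, then $H'\cong G[V(H)\cup\{v\}]$, and this is a proper subgraph because $v$ is not a leaf. In the other two cases $\kd(H')=\kd(H)$.
\end{proof}

Let $G\in\CC_d$, let $M$ be a maximum matching, and let $Q$ be the quotient. By Lemma~\ref{reduced}, there are $d$ holes and every non-cut vertex of $Q$ is a hole. We also note:
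\begin{equation}\label{noedge}
\text{there is no edge $uv$ such that $G-u-v$ is connected and nonempty,}
\end{equation}
because $\kd(G-u-v)\ge\kd(G)$. A \emph{strand} is a maximal path of $Q$ whose vertices are plain tiles.

\begin{claim}\label{strand}
The tiles of a strand contain at most $14$ non-cut vertices of $G$.
\end{claim}

\begin{proof}
Let $e_1\dots e_m$ be the strand, read from left to right, and let $z$ be a non-cut vertex of $G$ in one of its tiles. Then $\kd(G-z)=d-1$, so some maximum matching misses $z$. Hence an $M$-alternating path starts at a hole and ends at $z$ with an edge of $M$. It projects to a path of $Q$, so it enters the strand from the left or from the right. By symmetry it suffices to show that at most seven such vertices $z$ are reached from the left.

Let $e_j$ be the last tile containing one of them. The corresponding path ends with $v_1v_2\dots v_{2j}$, where $e_i=\{v_{2i-1},v_{2i}\}$. The remaining vertices of $G$ form two connected sets with no edge between them. The left set attaches only to $e_1$ and contains a neighbor of $v_1$. The right set attaches only to $e_j$.

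Each chord of $v_1\dots v_{2j}$ joins consecutive tiles, so it has the form $v_{k-1}v_{k+1}$ or $v_{2i-1}v_{2i+2}$. The second form can occur only for $i=j-1$, since otherwise the edge $v_{2i}v_{2i+1}$ violates \eqref{noedge}. Put
\[
I=\{k:3\le k\le 2j-3,\ v_{k-1}v_{k+1}\in E(G)\}.
\]
If $3\le k\le2j-3$ and $k\notin I$, then no chord passes over $v_k$, so $v_k$ is a cut vertex of $G$. It remains to prove $|I|\le2$.

Suppose not, and choose $k,k'\in I$ with $k'-k\ge2$ as small as possible. The graph $G'=G-v_k-v_{k'}$ is connected. By the choice of $k,k'$, the inner vertices of the path $v_{k-1}v_{k+1}\dots v_{k'-1}v_{k'+1}$ have degree two in $G'$. Replacing this path by $v_{k-1}v_k\dots v_{k'}v_{k'+1}$ gives a spanning subgraph of $G$ that is isomorphic to a double subdivision of $G'$. Thus $\kd(G')\ge\kd(G)$, a contradiction.
\end{proof}

Let $Q$ have $q_0\le d$ non-cut vertices. By Lemma~\ref{blocks}, at most $3(d-2)$ tiles are not plain. There are at most $d-q_0$ plain holes, so there are at most $(2q_0-3)+(d-q_0)\le2d-3$ strands. By Claim~\ref{strand}, the number $q$ of non-cut vertices of $G$ satisfies
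\[
q\le d+6(d-2)+14(2d-3)<35d.
\]

Suppose that $G$ has adjacent plain vertices $x,y$, and let $uxyv$ be the path through them. By \eqref{noedge}, neither $u$ nor $v$ is a leaf. So $G$ is a double subdivision of a smaller graph at a non-pendant bridge, and that graph is in $\CC_d$ by Claim~\ref{sub}. Repeating this, we reach a member of $\CC_d$ with no adjacent plain vertices. If it has $q$ non-cut vertices, then by Lemma~\ref{blocks} its order is at most
\[
q+3(q-2)+(2q-3)<210d.
\]
Conversely, by Claim~\ref{sub}, all the subdivisions in the theorem belong to $\CC_d$. \qed

\section{Proofs of Theorems~\ref{bounded} and~\ref{algo}}

Let every member of $\HH$ have at most $h$ vertices.

\begin{proof}[\bf Theorem~\ref{bounded}, the ``if'' part]
A packing of $K_{1,n}$ has at most one tile, so $\kf(K_{1,n})\ge n+1-r$. In case (ii), consider a packing of $P_n[L,R]$. A tile that meets $L^i$ and is not contained in it contains the copy in $L^i$ of a vertex of $V(R)$. Such tiles cover at most $r|V(R)|<\kf(L)$ vertices of $L^i$, so some vertex of $L^i$ is missed. Hence $\kf(P_n[L,R])\ge n$. Case (iii) is clear.
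\end{proof}

\begin{proof}[\bf Theorem~\ref{bounded}, the ``only if'' part]
For every $d$ there is an $\HH$-free graph $G$ that is $d$-critical for $\FF$. Fix one for each $d$, with a quotient $Q$. Every non-cut vertex of $Q$ is a hole.

Let $B$ be a block of $Q$ and let $x\in V(B)$. The component of $Q-(V(B)\setminus\{x\})$ containing $x$ contains a non-cut vertex of $Q$, and hence a hole. Choose a shortest path in this component from $x$ to a hole, and call it the \emph{leg} with \emph{head} $x$. Each leg contains exactly one hole. The legs at distinct vertices of $B$ are disjoint, and an edge between two of them must join their heads. By Ramsey's theorem, one of three cases occurs.

\medskip\noindent\emph{Case 1: the quotients contain arbitrarily large induced stars.}
An induced $K_{1,rn}$ in $Q$ gives an induced $K_{1,n}$ in $G$, since some vertex of the central part has neighbors in $n$ of the other parts. So (i) holds.

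\medskip\noindent\emph{Case 2: the quotients contain arbitrarily large cliques.}
A clique lies in a block, so its vertices are heads of legs. We identify a leg with the corresponding induced subgraph $L$ of $G$. Put $m=\max\{h,r\}$. The \emph{neck} of $L$ is the union of its first $m$ parts, or all of $L$ if it has fewer. Order the vertices of each neck. The \emph{type} of $L$ records:
\begin{itemize}
\item the ordered graph induced by the neck, with the head marked;
\item the value $\kf(L-X)$ for every subset $X$ of the neck.
\end{itemize}
These values are at most $mr+1$, so there are finitely many types. By Ramsey's theorem and the pigeonhole principle, there are one type and one nonempty relation $R$ on its head with the following property. For every $n$, one of our graphs $G$ has legs $L_1,\dots,L_n$ of this type such that, for all $i<j$, the edges from $L_i$ to $L_j$ are given by $R$. Let $G'$ be the subgraph of $G$ that they induce. It is $\HH$-free, and $\kf(G')=n$ by Lemma~\ref{inherit}.

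Fix one leg $L$ of this type, and compare $K_n[L,R]$ with $G'$. In both graphs, a connected set of at most $m$ vertices that meets two legs lies in the union of the necks. These two unions induce isomorphic graphs. As $L$ and $G'$ are $\HH$-free, so is $K_n[L,R]$. Moreover,
\[
\kf(G')=\min_X\sum_{i=1}^n\kf(L_i-X),
\]
where $X$ ranges over the unions of disjoint tiles that each meet at least two legs. The same formula holds for $K_n[L,R]$, and its right-hand side depends only on $n$, $R$ and the type. So $\kf(K_n[L,R])=n$, and (iii) holds.

\medskip\noindent\emph{Case 3: all the quotients have maximum degree at most $\Delta$.}
A \emph{chain} in $Q$ is a sequence $S_1,\dots,S_\ell$ of disjoint connected sets, each containing a hole, with two properties. There is no edge between $S_i$ and $S_j$ when $|i-j|\ge2$. There are edges between $S_i$ and $S_{i+1}$, and all of them have a common end.

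\begin{claim}
The quotients contain arbitrarily long chains.
\end{claim}

\begin{proof}
If the blocks have unbounded order, then they contain arbitrarily long induced paths, and the legs along such a path form a chain. So assume that every block has at most $s$ vertices.

Root $Q$ at a vertex. Let $D(v)$ consist of $v$ and all vertices that $v$ separates from the root, with $D(v)=V(Q)$ when $v$ is the root. Then $D(v)\setminus\{v\}$ is a disjoint union of at most $\Delta s$ sets $D(w)$, where $w$ shares a block with $v$. Descend from the root, always choosing a $w$ for which $D(w)$ has the most holes. In one step the number of holes goes from $t$ to at least $(t-1)/(\Delta s)$. It starts at $d$ and ends at $1$. So for large $d$ the descent contains vertices $u_1,\dots,u_{\ell+1}$ along which this number strictly decreases.

Put $S_i=D(u_i)\setminus D(u_{i+1})$. Every edge leaving $D(u_{i+1})$ joins $u_{i+1}$ to another vertex of the block that contains $u_{i+1}$ and leads toward the root. That block minus $u_{i+1}$ is connected and lies in $S_i$. Hence $S_i$ is connected, and $S_1,\dots,S_\ell$ is a chain.
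\end{proof}

Regard the sets of a long chain as vertex sets of $G$, and put $b=r(\Delta+1)$. The maximum degree of $G$ is at most $b$, and at most $b$ vertices are incident with the edges between $S_{i-1}$ and $S_i$. Let $W_i^-$ be the set of vertices at distance at most $h$, in $G[S_1\cup\dots\cup S_{i-1}]$, from a vertex with a neighbor in $S_i$. Let $W_i^+$ be the set of vertices at distance at most $h$, in $G[S_i\cup\dots\cup S_\ell]$, from a vertex with a neighbor in $S_{i-1}$.

The sizes of these sets are bounded independently of $\ell$. So for large $\ell$ there are $i,j\ge2$ with $j-i>\max\{h,2rb\}$, and an isomorphism $\varphi$ from $G[W_i^-\cup W_i^+]$ to $G[W_j^-\cup W_j^+]$ that respects the signs. Let $L=G[S_i\cup\dots\cup S_{j-1}]$, which contains $W_i^+$ and $W_j^-$, and let
\[
R=\{(u,v)\in W_j^-\times W_i^+: u\varphi(v)\in E(G)\}.
\]
Then $\emptyset\ne R\subseteq S_{j-1}\times S_i$ and $|V(R)|\le2b$. By Lemma~\ref{inherit}, $\kf(L)\ge j-i>r|V(R)|$.

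Let $Y$ be a connected set of at most $h$ vertices in $P_n[L,R]$. Since $j-i>h$, it meets at most two copies of $L$. If it meets two, then it lies in $W_j^-$ in the first and in $W_i^+$ in the second. The identity on the first copy and $\varphi$ on the second then embed $Y$ as an induced subgraph of $G$. If it meets only one copy, then it embeds in $L$. So $P_n[L,R]$ is $\HH$-free, and (ii) holds.
\end{proof}

For Theorem~\ref{algo} we need one more lemma. A \emph{scheme} consists of a graph $Z$, possibly without vertices, a graph $L$, and possibly empty relations $R\subseteq V(L)\times V(L)$ and $R_0\subseteq V(Z)\times V(L)$. It defines graphs $G_n$ $(n\ge1)$: take the disjoint union of $Z$ and $K_n[L,R]$, and add the edges $zv^i$ for all $(z,v)\in R_0$ and all $i$.

\begin{lem}\label{scheme}
Given $\FF$, a scheme and integers $a,b\ge0$, one can decide whether $\kf(G_n)\ge an+b$ for all $n\ge1$.
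\end{lem}

\begin{proof}
A \emph{shape} is a tuple $\tau=(X_0,X_1,\dots,X_t)$ with $t\ge1$, $X_0\subseteq V(Z)$ and $\emptyset\ne X_j\subseteq V(L)$ for $j\ge1$, such that $X_0\cup X_1^1\cup\dots\cup X_t^t$ induces a member of $\FF$ in $G_t$. There are finitely many shapes. The possible tiles of $G_n$ that are not contained in $Z$ are exactly the sets $X_0\cup X_1^{i_1}\cup\dots\cup X_t^{i_t}$ with $i_1<\dots<i_t$.

We build a vector addition system that reads the copies of $L$ in order. For $1\le j<t$, a counter $c(\tau,j)$ counts the unfinished tiles of shape $\tau$ whose first $j$ pieces have been placed. There are two more counters $p$ and $q$. The state records the set $U\subseteq V(Z)$ of vertices used so far. Initially $U$ is empty and all counters are zero.

To read one copy, choose disjoint subsets of $V(L)$, each designated as the piece $X_j$, $j\ge1$, of some shape $\tau$. Then do the following in order.
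\begin{enumerate}
\item For each piece with $j>1$, decrease $c(\tau,j-1)$ by one.
\item For each piece with $j<t$, increase $c(\tau,j)$ by one.
\item For each piece with $j=1$, add the set $X_0$ of its shape to $U$. This is allowed only if $X_0$ is disjoint from the current $U$.
\item Add $a$ to $p$, and add to $q$ the number of vertices of $L$ in no chosen subset.
\end{enumerate}
After reading at least one copy, the system may stop reading, add $b$ to $p$, and add $\kf(Z-U)$ to $q$. It then subtracts $(1,1)$ from $(p,q)$ any number of times, subtracts $(1,0)$ at least once, and enters a final state.

The final state is reachable with all counters zero exactly when some $G_n$ has a packing that misses fewer than $an+b$ vertices. Now apply Theorem~\ref{vass}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{algo}]
For $d\ge1$, let $\GG_d$ be the class of connected $\HH$-free graphs with $\kf\ge d$. Membership in $\GG_d$ is expressed by a monadic second-order sentence, since a packing can be specified by the set of edges inside its tiles. By Lemma~\ref{reduced}, if $\GG_d$ is nonempty, then it has a member of tree-width less than $4rd$. So its emptiness is decidable by Theorem~\ref{mso}.

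For a given pair $L,R$, the conditions of Theorem~\ref{bounded} are decidable too. It suffices to test $\HH$-freeness for $n=h$, and the inequality in (iii) is tested by Lemma~\ref{scheme}. Search in parallel for a $d$ with $\GG_d=\emptyset$ and for a witness to (i), (ii) or (iii). Exactly one search succeeds. This decides boundedness and gives the first of the two numbers.

It remains to decide whether a nonempty $\GG_d$ is finite. By Theorem~\ref{mso}, we can either find that it has infinitely many members of tree-width at most $5rd$, or compute the largest order $N$ of such a member. Assume the latter. We claim that $\GG_d$ is infinite if and only if some scheme with $|V(Z)|\le N$, $1\le|V(L)|\le r$, $Z$ and $L$ connected and $R_0\neq\emptyset$ has all its graphs $G_n$ in $\GG_d$. There are finitely many such schemes, and each can be tested using $G_h$ and Lemma~\ref{scheme}. So the claim completes the proof.

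One direction is clear. For the other, let $G\in\GG_d$ be large, with quotient $Q$, and take $Q_0$ from Lemma~\ref{reduced}. For a part $x$, let $P$ be a shortest path in $Q$ from $x$ to $Q_0$, and put $Z_x=G[Q_0\cup P]$. By Lemma~\ref{inherit}, $Z_x\in\GG_d$. At most one part of $P$ outside $Q_0$ has a neighbor in $Q_0$, so $Z_x$ has tree-width at most $5rd$. Therefore $|V(Z_x)|\le N$ for every $x$.

It follows that $Q$ has bounded diameter, so some part $x$ has large degree. By Ramsey's theorem, $x$ has many neighboring parts outside $Z_x$ that are copies of one graph $L$, are joined to $Z_x$ by one relation $R_0$, and are joined to each other by one relation $R$. Together with $Z_x$, any $n$ of them induce the graph $G_n$ of a scheme. This graph lies in $\GG_d$ by Lemma~\ref{inherit}. As $G$ can be arbitrarily large and there are finitely many schemes, one scheme works for all $n$.
\end{proof}

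\section{Proof of Theorem~\ref{undec}}

Computations have been encoded by forbidden induced subgraphs for other purposes, for example in \cite{b,ct}. In our setting a computation must survive the deletion of vertices. We record it in the lengths of paths through vertices of degree two, which cannot be partly deleted in a $2$-connected graph, and in the non-edges among their ends.

A \emph{tag system} consists of a finite alphabet with a halting letter $\omega$, a nonempty word $\sigma(x)$ for each letter $x\ne\omega$, and a nonempty initial word $w_0$. If the current word has at least two letters and begins with $x\ne\omega$, then one step deletes its first two letters and appends $\sigma(x)$. Otherwise the system halts. From a Turing machine one can compute a tag system that halts if and only if the machine does \cite{cm}; see also \cite{ro} for this normal form. Fix such a system.

Let $x_t$ be the first letter deleted in step $t$, and put
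\[
w_t=w_0\sigma(x_1)\cdots\sigma(x_t),\qquad \ell_t=|w_t|.
\]
The current word after $t$ steps is $w_t$ without its first $2t$ letters. It is nonempty, so $\ell_t>2t$. The numbers $\ell_t$ strictly increase.

Identify the letters and three further symbols $s,\alpha,\beta$ with distinct odd positive integers, the largest being $\Lambda$. For a word $w$, let $[w]$ be obtained by replacing each letter $x$ by $x\alpha\beta$. Below, $x$ and $y$ always denote letters.

\medskip\noindent\textbf{The family $\HH$.}
A \emph{coloring} of $G$ is an ordered partition $(W,A,D)$ of $V(G)$, with empty classes allowed. An \emph{ear} is a path with distinct ends in $A$ and at least one inner vertex, all inner vertices being in $D$. Its \emph{label} is the number of its inner vertices. Let $\Gamma$ be the multigraph on $A$ whose edges are the ears. A \emph{walk} is a walk in $\Gamma$ whose consecutive edges are distinct, and its \emph{word} is its sequence of labels. For $a\in A$, let $\NN(a)$ be the set of vertices of $A\setminus\{a\}$ that are not adjacent to $a$ in $G$.

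A coloring is \emph{valid} if it satisfies the following rules.
\begin{description}
\item[(R1)] $|W|\le k-2$, and each vertex of $W$ is adjacent to all other vertices. The set $A$ contains no stable set of size three. Each vertex of $D$ has at most two neighbors outside $W$, and $G[D]$ has no path on $\Lambda+1$ vertices.
\item[(R2)] Every walk with three edges and no label $s$ has a word of the form $x\alpha\beta$, $\alpha\beta x$, $\beta x\alpha$ or $\alpha\beta\beta$, or the reverse of one of these.
\item[(R3)] If a walk $b_0b_1b_2b_3$ has a word $\alpha\beta x$, then $\NN(b_0)\subseteq\NN(b_3)$ and $b_2\in\NN(b_3)\setminus\NN(b_0)$.
\item[(R4)] Every walk with $1+3\ell_0$ edges and first label $s$ has the word $s[w_0]$. If $p$ is its second vertex and $q$ its penultimate vertex, then $p\in\NN(q)$.
\item[(R5)] Suppose that a walk from $p$ to $p'$ has a word $[xy]$ with $x\ne\omega$. Suppose that a second walk has $2+3|\sigma(x)|$ edges, first two labels $\alpha\beta$, second vertex $q$ and penultimate vertex $q'$. If $p\in\NN(q)$, then the second walk has the word $\alpha\beta[\sigma(x)]$, and $p'\in\NN(q')$.
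\end{description}

The restriction of a valid coloring to an induced subgraph is valid. There is a computable $h_0$ such that every invalid coloring is invalid on some set of at most $h_0$ vertices. This is clear when (R1) fails, and otherwise all ears have at most $\Lambda$ inner vertices.

The next proof uses the observation from \cite{fhkm} that a partition into a sparse part and a dense part is unique up to boundedly many changes.

\begin{claim}\label{finite}
One can compute a finite family $\HH$ of connected graphs such that a connected graph is $\HH$-free if and only if it has a valid coloring.
\end{claim}

\begin{proof}
Let $(W,A,D)$ and $(W',A',D')$ be valid colorings of the same graph. The set $A\cap D'$ contains no stable set of size three and no clique of size four. So it has at most $8$ vertices, as does $A'\cap D$. Thus the two colorings differ on at most $c=2(k-2)+16$ vertices.

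Let $G$ be a minimal graph with no valid coloring. Choose a vertex $v$ and a coloring $\varphi_0$ of $G$ that is valid on $G-v$. For each coloring $\varphi$ of $G$, fix a set $Y(\varphi)$ of at most $h_0$ vertices on which $\varphi$ is invalid. Put $Z_0=\emptyset$. Let $Z_{i+1}$ be the union of $Z_i$ and the sets $Y(\varphi)$ for all $\varphi$ that agree with $\varphi_0$ outside $Z_i$. Then $|Z_{i+1}|\le|Z_i|+3^{|Z_i|}h_0$, so $|Z_{c+2}|\le M$ for a computable $M$.

Suppose that $G[Z_{c+2}]$ has a valid coloring $\psi$. It differs from $\varphi_0$ on at most $c+1$ vertices, so the two agree on $Z_{i+1}\setminus Z_i$ for some $i$ with $0\le i\le c+1$. Let $\varphi$ equal $\psi$ on $Z_i$ and $\varphi_0$ elsewhere. Then $\varphi=\psi$ on $Z_{i+1}\supseteq Y(\varphi)$, a contradiction. By minimality, $G$ has at most $M$ vertices.

Put $t=5\Lambda+5$. The path $P_t$ has no valid coloring, since (R1) allows no vertex in $W$, at most four in $A$, and at most $5\Lambda$ in $D$. Let $\HH$ consist of all connected graphs of order at most $tM$ with no valid coloring. A graph with a valid coloring is $\HH$-free. Conversely, let $G$ be connected with no valid coloring. If $G$ contains an induced $P_t$, then it is not $\HH$-free. Otherwise its diameter is less than $t$. Then take a set of at most $M$ vertices with no valid coloring, and connect it by shortest paths. This gives an induced member of $\HH$.
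\end{proof}

\begin{claim}\label{forest}
If the tag system does not halt, then $\Gamma$ is a forest for every valid coloring.
\end{claim}

\begin{proof}
Suppose that $\Gamma$ has a cycle, possibly of length two. Going around it repeatedly, in either direction, gives an infinite walk.

First suppose that the cycle has no label $s$. By (R2), it has a label $\alpha$, and this label is flanked by $\beta$ and a letter. Traverse the cycle in the direction that reads $\beta\alpha x$ there. By (R2), $\alpha x$ is always followed by $\beta$, $x\beta$ by $\alpha$, and $\beta\alpha$ by a letter. So in the opposite direction the walk splits into consecutive pieces with words of the form $\alpha\beta x$. By (R3), the set $\NN$ of the current vertex strictly increases along each piece. This is impossible in a finite graph.

So there is an infinite periodic walk $a_0a_1a_2\dots$ with first label $s$. We show by induction on $t$ that
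\[
\text{its word begins with } s[w_t], \quad\text{and}\quad a_{1+6t}\in\NN(a_{3\ell_t}).
\]
For $t=0$ this is (R4). Assume it for $t$. Since the system does not halt, $\ell_t\ge2t+2$, and the walk $a_{1+6t}\dots a_{7+6t}$ has a word $[x_{t+1}y]$ with $x_{t+1}\ne\omega$. Apply (R5) to this walk and to $a_{3\ell_t-1}a_{3\ell_t}\dots a_{3\ell_{t+1}+1}$. This gives the statement for $t+1$.

As $\ell_t\to\infty$, the label $s$ occurs only once on the walk. This contradicts periodicity.
\end{proof}

\begin{proof}[\bf Proof of (a)]
Let $G$ be $k$-connected and $\HH$-free, with a valid coloring $(W,A,D)$. Then $G'=G-W$ is $2$-connected. Adding a vertex adjacent to all others keeps the deficiency at most one, so it suffices to prove $\kd(G')\le1$. We may assume that $G'$ is not a cycle. Then every component of $G[D]$ is the interior of an ear.

Let $\emptyset\ne X\subseteq V(G')$. By (R1), at most two components of $G'-X$ meet $A$. Every other component is a subpath of the interior of an ear and has exactly two neighbors in $X$. Regard each of these components as an edge between its two neighbors. By Claim~\ref{forest}, these edges form a forest on $X$, so there are at most $|X|-1$ of them. Hence $G'-X$ has at most $|X|+1$ components. This also holds for $X=\emptyset$, and the Tutte--Berge formula gives $\kd(G')\le1$.
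\end{proof}

\begin{proof}[\bf Proof of (b)]
Suppose that the system halts after $T$ steps, and put $\ell=\ell_T$. Let $J$ be a connected cubic graph with $2m$ vertices. Replace each edge of $J$ by a labeled path that consists of a middle edge labeled $s$ and two \emph{halves}. Each half is a path $a_1a_2\dots a_{1+3\ell}$ with the word $[w_T]$, running outward from an end $a_1$ of the middle edge to a vertex $a_{1+3\ell}$ of $J$. Call the resulting labeled graph $\Gamma$, and let $A=V(\Gamma)$.

To construct $G$, make all pairs of vertices of $A$ adjacent, except for the following pairs within each half:
\[
a_{1+6t}\,a_{3\ell_t}\quad(0\le t\le T),\qquad\qquad a_{1+3i}\,a_{2+3j}\quad(0\le i\le j<\ell).
\]
These pairs are well defined and avoid $V(J)$, because $2t<\ell_t\le\ell$. For each edge of $\Gamma$, add a path between its ends with as many new inner vertices as its label. Let $D$ be the set of these new vertices. Finally, add a set $W$ of $k-2$ vertices adjacent to all other vertices.

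We check that $(W,A,D)$ is valid. Every excepted pair has exactly one index congruent to $1$ modulo $3$. So the complement of $G[A]$ is bipartite, and (R1) follows. Rule (R2) holds inside each half, and a walk with three edges through a vertex of $J$ reads $\alpha\beta\beta$ or $\beta\beta\alpha$.

A walk beginning with $\alpha\beta$ starts outward along a half. So a walk with a word $\alpha\beta x$ has the form $a_{2+3j}a_{3+3j}a_{4+3j}a_{5+3j}$. As $\NN(a_{2+3j})=\{a_{1+3i}:i\le j\}$, rule (R3) holds. Rule (R4) holds by the first kind of pair with $t=0$.

In (R5), the second walk starts outward, so the index of $q$ is divisible by three. Then $p\in\NN(q)$ forces $q=a_{3\ell_t}$ and $p=a_{1+6t}$ in the same half, for some $t$. The first walk begins with a letter, so it also starts outward. It does not pass through a vertex of $J$, since $[xy]$ does not contain $\beta\beta$. Thus $2t+2\le\ell$, and $x$ is the letter of $w_T$ in position $2t+1$. Since $x\ne\omega$ and the system halts after $T$ steps, we have $t<T$ and $x=x_{t+1}$. So the second walk has the required word, and $p',q'$ is the excepted pair for $t+1$.

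Hence $G$ is $\HH$-free. The vertices of $J$ are adjacent to all other vertices of $A$, so $G[A]$ is $2$-connected. Therefore $G-W$ is $2$-connected, and $G$ is $k$-connected. All labels are odd, so $G-(A\cup W)$ has $|E(\Gamma)|=|A|+m$ odd components. It follows that $\kd(G)\ge m-k+2$. The order of $G$ is congruent to $m+k$ modulo $2$, and $m\ge2$ is arbitrary. This proves (b), and with it Theorem~\ref{undec}.
\end{proof}

\section{Remarks and Discussions}

We have not tried to optimize the constant $210$ in Theorem~\ref{basis}, but the list cannot be short. Take any connected graph on $\lfloor d/2\rfloor$ vertices and attach three leaves to each vertex. If $d$ is odd, attach a fourth leaf to one vertex. The result has deficiency $d$. In a connected induced subgraph, an original vertex that keeps $j$ leaves contributes at most $|j-1|$ to the deficiency. So the graph is $d$-critical. It has at least $2d-1$ vertices and no plain vertex, and there are $2^{\Omega(d^2)}$ such graphs. It would be interesting to find the best constant.

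Theorem~\ref{algo} also covers perfect packings. Suppose that all members of $\FF$ have order exactly $r$, so that $\kf(G)\equiv|V(G)|\pmod r$. Then all connected $\HH$-free graphs of order divisible by $r$ have a perfect $\FF$-packing if and only if $\GG_r$ is empty, by Lemma~\ref{reduced}. All but finitely many have one if and only if $\GG_r$ is finite. To see this, split the quotient of a large member of $\GG_r$, with $d$ holes, into $d$ connected sets with one hole each. Grow the largest set, one part at a time, until it has $r\lfloor d/r\rfloor$ holes. By Lemma~\ref{inherit}, this gives a large graph of order divisible by $r$ with no perfect packing.

Our algorithms are far from practical, and we do not know the complexity of the problems in Theorem~\ref{algo}. On the other side, the families in Theorem~\ref{undec} are very large, while forbidden pairs for perfect matchings are classified for every $k$ \cite{ffpss,fklops}. Is there a constant $t$ such that Problem~\ref{prob} remains undecidable for $k=2$ and $|\HH|\le t$?

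\begin{thebibliography}{99}
\small
\bibitem{b} S. Braunfeld, The undecidability of joint embedding and joint homomorphism for hereditary graph classes, Discrete Math. Theor. Comput. Sci. 21 (2019).
\bibitem{ct} D. Carter and N. Trotignon, Pathographs and some (un)decidability results, arXiv:2505.19871.
\bibitem{cm} J. Cocke and M. Minsky, Universality of tag systems with $P=2$, J. ACM 11 (1964), 15--20.
\bibitem{c} B. Courcelle, The monadic second-order logic of graphs. I. Recognizable sets of finite graphs, Inform. and Comput. 85 (1990), 12--75.
\bibitem{ce} B. Courcelle and J. Engelfriet, Graph Structure and Monadic Second-Order Logic, Cambridge University Press, 2012.
\bibitem{d} R. Diestel, Graph Theory, 5th ed., Springer, 2017.
\bibitem{fhkm} T. Feder, P. Hell, S. Klein and R. Motwani, List partitions, SIAM J. Discrete Math. 16 (2003), 449--478.
\bibitem{ffpss} J. Fujisawa, S. Fujita, M. D. Plummer, A. Saito and I. Schiermeyer, A pair of forbidden subgraphs and perfect matchings in graphs of high connectivity, Combinatorica 31 (2011), 703--723.
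\bibitem{fklops} S. Fujita, K. Kawarabayashi, C. L. Lucchesi, K. Ota, M. D. Plummer and A. Saito, A pair of forbidden subgraphs and perfect matchings, J. Combin. Theory Ser. B 96 (2006), 315--324.
\bibitem{j} M. J\"unger, W. R. Pulleyblank and G. Reinelt, On partitioning the edges of graphs into connected subgraphs, J. Graph Theory 9 (1985), 539--549.
\bibitem{hk} D. G. Kirkpatrick and P. Hell, On the complexity of general graph factor problems, SIAM J. Comput. 12 (1983), 601--609.
\bibitem{k} S. R. Kosaraju, Decidability of reachability in vector addition systems, Proc. 14th STOC (1982), 267--281.
\bibitem{l} M. Las Vergnas, A note on matchings in graphs, Cahiers Centre \'Etudes Recherche Op\'er. 17 (1975), 257--260.
\bibitem{m} E. W. Mayr, An algorithm for the general Petri net reachability problem, SIAM J. Comput. 13 (1984), 441--460.
\bibitem{oos} K. Ota, K. Ozeki and G. Sueiro, Forbidden induced subgraphs for near perfect matchings, Discrete Math. 313 (2013).
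\bibitem{ops} K. Ota, M. D. Plummer and A. Saito, Forbidden triples for perfect matchings, J. Graph Theory 67 (2011), 250--259.
\bibitem{os} K. Ota and G. Sueiro, Forbidden induced subgraphs for perfect matchings, Graphs Combin. 29 (2013), 289--299.
\bibitem{ps} M. D. Plummer and A. Saito, Forbidden subgraphs and bounds on the size of a maximum matching, J. Graph Theory 50 (2005), 1--12.
\bibitem{ro} Yu. Rogozhin, Small universal Turing machines, Theoret. Comput. Sci. 168 (1996), 215--240.
\bibitem{s} D. P. Sumner, Graphs with 1-factors, Proc. Amer. Math. Soc. 42 (1974), 8--12.
\bibitem{s2} D. P. Sumner, 1-factors and antifactor sets, J. London Math. Soc. (2) 13 (1976), 351--359.
\bibitem{sh} J. Sun and X. Hou, A Ramsey-type theorem on deficiency, arXiv:2406.01890.
\bibitem{sh2} J. Sun and X. Hou, Induced subgraphs of graphs with large deficiency, arXiv:2505.15149.
\end{thebibliography}

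\end{document}
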